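\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\Geom}{\mathrm{Geom}}

\title[A short proof of decidability in geometric grid classes]
{A short proof of decidability in geometric grid classes of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Braunfeld's theorem that a matrix $M$ effectively determines the basis and the generating function of the geometric grid class $\Geom(M)$. The proof lowers the bound on the size of basis elements from an iterated exponential to a single exponential. The method is to splice together drawings whose outermost points coincide.
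\end{abstract}

\maketitle

\section{Introduction}

A permutation class is a family of permutations closed under deleting points. Two things one wants to know about a class are its \emph{basis}, consisting of the minimal permutations outside it, and its \emph{generating function}, which counts its members by size. This note concerns both for the \emph{geometric grid class} $\Geom(M)$, whose members can be drawn on an arrangement of diagonal segments prescribed by a matrix $M$.

Albert, Atkinson, Bouvel, Ru\v{s}kuc, and Vatter \cite{AABRV} showed that the basis of $\Geom(M)$ is finite and its generating function is rational. Their proofs use Higman's lemma and give no algorithm for finding either. Braunfeld \cite[Theorem 1.1]{Br} supplied both algorithms, along with an elementary (iterated exponential) bound on the size of basis elements. He defines $\Geom(M)$ in monadic second-order logic, places its one-point extensions in a larger geometric grid class, interprets that class in words, and converts sentences to automata. His bound also uses the finite basis theorem, and his enumeration uses normal forms in trace monoids. The logical approach is taken further in \cite{MR}. For the analogous classes of graphs, those of lettericity at most $k$, the obstructions are shown in \cite{AKLZ} to have size $2^{O(k^2\log k)}$, by an induction that excludes long factors with few letters from the words encoding them.

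We prove Braunfeld's theorem, with a better bound, directly from the definition of $\Geom(M)$.

\begin{theorem}[Proposition \ref{prop:bound}, Theorems \ref{thm:basis}, \ref{thm:gf}]\label{thm:main}
Let $M$ be a $0/{\pm1}$-matrix with $t$ columns and $u$ rows, and let $m=2t+2u+1$. Every basis element of $\Geom(M)$ has at most $m^{3m}=2^{O(|M|\log|M|)}$ points. The basis and the rational generating function of $\Geom(M)$ can be computed from $M$.
\end{theorem}

The idea is that a member of $\Geom(M)$ can be built one point at a time, with each new point at an end of its column and of its row. How a partial drawing can be continued then depends only on where the points at these ends have been drawn, and up to stretching there are finitely many possibilities. Beyond this we need only the pigeonhole principle and linear algebra. None of the results above is used, so the finiteness of the basis and the rationality of the generating function are reproved along the way.

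Section \ref{sec:ext}, which is not needed for Theorem \ref{thm:main}, also recovers the result on substitution closures \cite[Theorem 1.2]{Br}. We do not treat the subsets defined by arbitrary monadic second-order sentences in \cite[\S5]{Br}.

\section{Preliminaries}

Throughout, $M,t,u,m$ are as in Theorem \ref{thm:main}, and $B=m^{3m}$.

\subsection{Permutations and drawings}

A \emph{permutation} is a finite set with two linear orders, $<_1$ (left to right) and $<_2$ (bottom to top), considered up to isomorphism. Its subsets are again permutations. For points of the plane, $<_1$ and $<_2$ compare first and second coordinates respectively.

Divide $[0,t]\times[0,u]$ into unit squares, one for each entry of $M$. The \emph{standard figure} $\Lambda$ consists of the open increasing diagonal of each square with entry $1$ and the open decreasing diagonal of each square with entry $-1$. A \emph{drawing} of a permutation $\pi$ is a map $\pi\to\Lambda$ preserving $<_1$ and $<_2$, and $\Geom(M)$ is the class of permutations that have a drawing.

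The \emph{radius} of a point of $\Lambda$ is its horizontal distance from the center of its square. This equals its vertical distance from that center, and lies in $[0,\frac12)$. Given an increasing bijection $h$ of $[0,\frac12]$, define an increasing bijection $H$ of $\mathbb R$ by $H(a\pm r)=a\pm h(r)$ for $a\in\mathbb Z+\frac12$ and $0\le r\le\frac12$. The map $(x,y)\mapsto(H(x),H(y))$ takes each segment of $\Lambda$ onto itself, changing radius $r$ to $h(r)$. We call it a \emph{stretch}. Stretches take drawings to drawings, and their inverses are stretches.

Let $\Lambda_n$ be the set of points of $\Lambda$ whose radius is a multiple of $1/(2n+2)$. It has at most $(2n+1)tu$ elements.

\begin{lemma}\label{lem:stretch}
Any set of at most $n$ points of $\Lambda$ can be stretched into $\Lambda_n$. In particular, given $M$ and $\pi$, it is decidable whether $\pi\in\Geom(M)$.
\end{lemma}
\begin{proof}
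Let $r_1<\dots<r_k$ be the non-zero radii that occur, and choose a piecewise linear $h$ with $h(r_i)=i/(2n+2)$. To test whether $\pi$ has a drawing, it therefore suffices to try all maps $\pi\to\Lambda_{|\pi|}$.
\end{proof}

\subsection{Griddings and outlines}

A \emph{gridded permutation} is a permutation divided into $t$ consecutive $<_1$-intervals, its \emph{columns}, and $u$ consecutive $<_2$-intervals, its \emph{rows}. These may be empty, and subsets inherit the gridding. A drawing induces a gridding by way of the unit squares, and $\Geom^\sharp(M)$ is the set of gridded permutations obtained in this way.

Each column has a left and a right \emph{end}, and each row has a bottom and a top end, giving $m-1$ ends in all. The left end of a column is \emph{occupied} by the leftmost point of that column, if there is one, and likewise for the other ends. A \emph{corner} is a pair consisting of a column end and a row end. A point occupies the corner if it occupies both.

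The next lemma is the observation behind the encodings by words in \cite{VW} and \cite[\S5]{AABRV}.

\begin{lemma}\label{lem:order}
The points of any $\sigma\in\Geom^\sharp(M)$ can be listed as $p_1,\dots,p_n$ so that each $p_k$ occupies a corner of $\sigma_k:=\{p_1,\dots,p_k\}$.
\end{lemma}
\begin{proof}
Take a drawing that induces the gridding, and list the points by weakly increasing radius. No earlier point in the column of $p_k$ is farther than $p_k$ from the midline of that column, so $p_k$ is to the left of all of them or to the right of all of them. The same argument applies to its row.
\end{proof}

\begin{definition}
Let $\sigma$ be a gridded permutation. By a drawing of $\sigma$ we mean any drawing $\delta$ of the underlying permutation, \emph{whether or not it induces the gridding of $\sigma$}. The \emph{outline} of $\delta$ is the list, indexed by the ends, whose entry is $\delta(p)$ if the end is occupied in $\sigma$ by $p$, and is a blank $*$ if the end is unoccupied.
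\end{definition}

Since $tu\le m^2/16$, we have $|\Lambda_m|+1<m^3$, and so
\begin{equation}\label{eq:count}
|\Lambda_m\cup\{*\}|^m<B.
\end{equation}

\section{Computing the basis of Geom(M)}

We bound the size of a basis element by drawing each of its one-point deletions and splicing two of the drawings. The splice is a form of the fooling set argument for nondeterministic automata \cite{Bi}, and stretching plays the part of the region construction for timed automata \cite{AD}. Finitely many boundary behaviors are used to bound forbidden minors in \cite{LA}.

\begin{proposition}\label{prop:bound}
Every basis element of $\Geom(M)$ has at most $B$ points.
\end{proposition}
\begin{proof}
Suppose $\beta$ is a basis element with $n+1>B$ points, and fix $p_0\in\beta$. Give $\beta\setminus\{p_0\}$ the gridding induced by one of its drawings, and let $p_1,\dots,p_n$ and $\sigma_0,\dots,\sigma_n$ be as in Lemma \ref{lem:order}, with $\sigma_0=\emptyset$.

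For each $1\le k\le n$, choose a drawing $\delta_k$ of $\beta\setminus\{p_k\}$. Record the point $\delta_k(p_0)$ and the outline of the restriction of $\delta_k$ to $\sigma_{k-1}$. This record has $m$ entries, so after stretching $\delta_k$ we may assume they lie in $\Lambda_m\cup\{*\}$. By \eqref{eq:count}, there are $k<\ell$ with the same record. Define $\delta\colon\beta\to\Lambda$ by
\[
\delta=\delta_\ell\ \text{ on }\{p_0,p_1,\dots,p_{\ell-1}\},
\qquad
\delta=\delta_k\ \text{ on }\{p_0,p_\ell,\dots,p_n\}.
\]
This makes sense because the first set omits $p_\ell$, the second omits $p_k$, and $\delta_k(p_0)=\delta_\ell(p_0)$. We claim that $\delta$ is a drawing, contradicting $\beta\notin\Geom(M)$.

Both orders are preserved within each of the two sets, so we need only compare a point $p\in\sigma_{\ell-1}$ with a point $p_j$ where $j\ge\ell$. Suppose $p<_1p_j$, and let $C$ be the column of $p$. Then $p_j$ is to the right of all of $C\cap\sigma_{\ell-1}$. This is clear if $p_j\notin C$. If $p_j\in C$, then $p_j$ occupies an end of $C$ in $\sigma_j$, and this is not the left end since $p<_1p_j$.

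Let $q_\ell$ be the rightmost point of $C\cap\sigma_{\ell-1}$. As the records agree, $C\cap\sigma_{k-1}$ is also non-empty, and its rightmost point $q_k$ satisfies $\delta_k(q_k)=\delta_\ell(q_\ell)$. Since $q_k\in C\cap\sigma_{\ell-1}$, we have $q_k<_1p_j$. Hence
\[
\delta(p)=\delta_\ell(p)\le_1\delta_\ell(q_\ell)=\delta_k(q_k)<_1\delta_k(p_j)=\delta(p_j).
\]
The cases $p>_1p_j$, $p<_2p_j$, and $p>_2p_j$ are the same, using respectively the left end of the column of $p$, the top end of its row, and the bottom end of its row.
\end{proof}

\begin{theorem}\label{thm:basis}
There is an algorithm that, given $M$, outputs the basis of $\Geom(M)$.
\end{theorem}
\begin{proof}
Use Lemma \ref{lem:stretch} to test every permutation with at most $B$ points for membership in $\Geom(M)$, and output the minimal ones that fail.
\end{proof}

\section{Computing the generating function of Geom(M)}

We arrange $\Geom^\sharp(M)$ in a generating tree with a bounded number of labels. This bounds the degree of the generating function, which can then be recovered from its first coefficients, so the labels never have to be computed. To count each permutation once we keep only its least gridding, an idea taken from \cite[\S8]{AABRV} and also used in \cite[\S4]{Br}.

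A gridding $\sigma$ of a given permutation is determined by the vector
\[
v(\sigma)=(a_1,\dots,a_t,b_1,\dots,b_u),
\]
where $a_i$ counts the points in the first $i$ columns and $b_j$ those in the first $j$ rows. Call $\sigma\in\Geom^\sharp(M)$ \emph{least} if $v(\sigma)$ is lexicographically least among the elements of $\Geom^\sharp(M)$ with the same underlying permutation. The least elements are in size-preserving bijection with $\Geom(M)$.

\begin{definition}
The \emph{type} $T(\sigma)$ of a gridded permutation $\sigma$ is the set of outlines of all its drawings. For a corner $c$, we write $\sigma c$ for the gridded permutation obtained from $\sigma$ by adding a new point that occupies $c$.
\end{definition}

Types are invariant under stretches, so by Lemma \ref{lem:stretch} a type is determined by those of its members with entries in $\Lambda_m\cup\{*\}$. By \eqref{eq:count}, there are at most $K:=2^B$ types.

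\begin{lemma}\label{lem:type}
The type of a gridded permutation $\sigma$ determines the following.
\begin{enumerate}
\item The type of $\sigma c$, for each corner $c$.
\item Whether $\sigma\in\Geom^\sharp(M)$, and if so, whether $\sigma$ is least.
\item Which corners of $\sigma$ are occupied, provided $\sigma$ has a drawing.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A drawing of $\sigma c$ consists of a drawing $\delta$ of $\sigma$ and a point $z\in\Lambda$ lying strictly on the correct side of the image of each column and row of $\sigma$. The correct sides depend only on $c$, so the possible $z$ depend only on $c$ and the outline of $\delta$. The new outline is obtained from the old by entering $z$ at the two ends in $c$, and at any blank end of the same column or row.

(2) The elements of $\Geom^\sharp(M)$ with the same underlying permutation as $\sigma$ are the griddings $\sigma^\delta$ induced by the drawings $\delta$ of $\sigma$. The first $i$ columns of $\sigma$ and the first $i$ columns of $\sigma^\delta$ both form initial segments of $<_1$. So $a_i(\sigma^\delta)<a_i(\sigma)$ exactly when $\delta$ puts the rightmost point of one of the first $i$ columns of $\sigma$ to the right of the line $x=i$. Similarly, $a_i(\sigma^\delta)>a_i(\sigma)$ exactly when $\delta$ puts the leftmost point of a later column to the left of that line. The same applies to rows. Thus the outline of $\delta$ determines the sign of every entry of $v(\sigma^\delta)-v(\sigma)$. Now $\sigma\in\Geom^\sharp(M)$ if and only if all these signs are zero for some $\delta$, and $\sigma$ is then least if and only if there is no $\delta$ whose first non-zero sign is negative.

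(3) Take any outline in $T(\sigma)$. Drawings are injective, so a corner is occupied exactly when the entries at its two ends are equal and not blank.
\end{proof}

\begin{theorem}\label{thm:gf}
The generating function $G(x)$ of $\Geom(M)$ is rational, and there is an algorithm that, given $M$, outputs it as a quotient of polynomials.
\end{theorem}
\begin{proof}
Fix an ordering of the corners. By Lemma \ref{lem:order}, every non-empty element of $\Geom^\sharp(M)$ has an occupied corner. Define its parent by deleting the point in the first occupied corner. This makes $\Geom^\sharp(M)$ a tree, rooted at the empty permutation, in which depth equals size. The children of $\sigma$ are the $\sigma c$ such that $\sigma c\in\Geom^\sharp(M)$ and $c$ is the first occupied corner of $\sigma c$, and distinct such $c$ give distinct children.

By Lemma \ref{lem:type}, the number $A_{S,T}$ of children of type $T$ of a node of type $S$ depends only on $S$ and $T$, and the type of a node determines whether it is least. The number of least nodes at depth $n$ is therefore $eA^nf$, where the row vector $e$ indicates the type of the root and the column vector $f$ indicates the types of least nodes. The matrix $A$ has order at most $K$, so Cramer's rule gives $G=e(I-xA)^{-1}f=P/Q$ for integer polynomials $P,Q$ with
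\begin{equation}\label{eq:deg}
\deg P<K,\qquad \deg Q\le K,\qquad Q(0)=1.
\end{equation}

Now compute the first $2K$ coefficients of $G$ using Lemma \ref{lem:stretch}. By solving a system of linear equations, find $P_1,Q_1\in\mathbb Q[x]$ satisfying the conditions \eqref{eq:deg} and $Q_1G\equiv P_1\pmod{x^{2K}}$. The system has a solution, namely $P,Q$. For any solution, $P_1Q\equiv Q_1GQ=Q_1P\pmod{x^{2K}}$. Both $P_1Q$ and $Q_1P$ have degree less than $2K$, so they are equal, and $G=P_1/Q_1$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{An extension}\label{sec:ext}

A \emph{block} of a permutation is a subset, possibly empty, that is an interval in both orders. A permutation is \emph{simple} if every proper block has at most one point. We use two known facts. The basis of the \emph{substitution closure} of $\Geom(M)$ consists of the permutations that are minimal among the simple permutations outside $\Geom(M)$ \cite[Proposition 2.7]{ARV}. Also, every simple permutation with $n\ge2$ points contains a simple permutation with $n-1$ or $n-2$ points \cite{ST}.

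\begin{theorem}
Let $L=2^{2^{m+10}}$. Every basis element of the substitution closure of $\Geom(M)$ has fewer than $(B+1)L$ points. Hence this basis can be computed from $M$.
\end{theorem}
\begin{proof}
Suppose $\beta$ is such a basis element with $n\ge(B+1)L$ points. By the two facts, we can delete one or two points to obtain an element of $\Geom(M)$, which we grid and list as in Lemma \ref{lem:order}. Append the deleted points to the list one at a time, each time splitting a column and a row so that the new point occupies a corner. A point that occupies a corner still occupies one after a split. So $\beta$ has a gridding with $t+2$ columns and $u+2$ rows, some possibly empty, and a listing whose initial segments satisfy $\beta_k=\beta_{k-1}c_k$ for corners $c_1,\dots,c_n$.

Let $\sigma$ be any permutation gridded with these dimensions. The \emph{profile} of a block $X$ of $\sigma$ records which of the $m+7$ ends are occupied by points of $X$, the number $\min(|X|,2)$, and whether $X=\sigma$. The set $J(\sigma)$ of all profiles of blocks takes at most $L$ values, and determines whether $\sigma$ is simple.

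We claim that $J(\sigma)$ and $c$ determine $J(\sigma c)$. Let $p$ be the new point. The blocks of $\sigma c$ arise from the blocks $X$ of $\sigma$ as follows: $X$ remains a block unless it contains both immediate neighbors of $p$ in one of the orders, and $X\cup\{p\}$ is a block exactly when $X$ is empty or contains an immediate neighbor of $p$ in each order. The profile of the block $\sigma$ shows which columns and rows are empty. Together with $c$, this identifies an end of $\sigma$ occupied by each neighbor of $p$, and the ends that $p$ takes over. The claim follows.

By Proposition \ref{prop:bound}, there is a subset $\gamma\subseteq\beta$ with $|\gamma|\le B$ and $\gamma\notin\Geom(M)$. By pigeonhole, there are $0\le k<\ell\le n$ with $J(\beta_k)=J(\beta_\ell)$ and $|\gamma\cap\beta_k|=|\gamma\cap\beta_\ell|$. Deleting $\beta_\ell\setminus\beta_k$ from $\beta$ leaves $\beta_kc_{\ell+1}\cdots c_n$, which contains $\gamma$ and is simple by the claim. This contradicts the minimality of $\beta$. The basis can now be found by exhaustive search, using Lemma \ref{lem:stretch}.
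\end{proof}

\section{Questions}

Proposition \ref{prop:bound} does not settle the following question from \cite{Br}.

\begin{question}
Do the basis elements of $\Geom(M)$ have size polynomial in $|M|$?
\end{question}

Our bound on the degree of the generating function is doubly exponential, because a type is a set of outlines.

\begin{question}
Does \eqref{eq:deg} hold with $K$ singly exponential in a polynomial of $|M|$?
\end{question}

\begin{thebibliography}{AABRV13}

\bibitem[AABRV13]{AABRV}
M.~H. Albert, M.~D. Atkinson, M.~Bouvel, N.~Ru\v{s}kuc, and V.~Vatter,
\emph{Geometric grid classes of permutations},
Trans. Amer. Math. Soc. \textbf{365} (2013), 5859--5881.

\bibitem[AD94]{AD}
R.~Alur and D.~L. Dill,
\emph{A theory of timed automata},
Theoret. Comput. Sci. \textbf{126} (1994), 183--235.

\bibitem[AKLZ26]{AKLZ}
B.~Alecu, M.~M. Kant\'e, V.~Lozin, and V.~Zamaraev,
\emph{Lettericity of graphs: an FPT algorithm and a bound on the size of obstructions},
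Algorithmica \textbf{88} (2026), article 2; arXiv:2402.12559.

\bibitem[ARV15]{ARV}
M.~H. Albert, N.~Ru\v{s}kuc, and V.~Vatter,
\emph{Inflations of geometric grid classes of permutations},
Israel J. Math. \textbf{205} (2015), 73--108.

\bibitem[Bir92]{Bi}
J.-C. Birget,
\emph{Intersection and union of regular languages and state complexity},
Inform. Process. Lett. \textbf{43} (1992), 185--190.

\bibitem[Bra23]{Br}
S.~Braunfeld,
\emph{Decidability in geometric grid classes of permutations},
arXiv:2308.04201.

\bibitem[LA91]{LA}
J.~Lagergren and S.~Arnborg,
\emph{Finding minimal forbidden minors using a finite congruence},
ICALP 1991, Lecture Notes in Comput. Sci. \textbf{510}, Springer, 532--543.

\bibitem[MR26]{MR}
K.~Markstr\"om and E.~R\"aty,
\emph{Logical isomorphism and logical limit laws for small permutation classes and regular languages},
arXiv:2610.22218.

\bibitem[ST93]{ST}
J.~H. Schmerl and W.~T. Trotter,
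\emph{Critically indecomposable partially ordered sets, graphs, tournaments and other binary relational structures},
Discrete Math. \textbf{113} (1993), 191--205.

\bibitem[VW11]{VW}
V.~Vatter and S.~Waton,
\emph{On partial well-order for monotone grid classes of permutations},
Order \textbf{28} (2011), 193--199.

\end{thebibliography}

\end{document}
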